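\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mbar}{\overline M}
\newcommand{\tN}{\mathfrak N}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\odd}{\mathrm{odd}}
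\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{\large\scshape Real Plane Curves of Positive Genus\\
via a Correspondence Theorem Modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
Consider the real irreducible plane curves of degree $d$ and genus $g$ through a general conjugation-invariant configuration of $3d-1+g$ points. We show that, for every $k$, the parity of the number of those with exactly $k$ non-contractible real circuits is independent of the configuration. A correspondence theorem computes this parity by tropical curves of a different degree and of genus $g-k$. It follows that real solutions exist for every general configuration when $g=d-2$, for several further explicit families, and for at least a constant times $D^{\log_2 6}$ pairs $(d,g)$ with $d\le D$.
\end{abstract}

\section{Introduction}

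A principal application of tropical geometry is the theorem that any $3d-1$ general real points of the plane lie on a real rational curve of degree $d$ \cite{IKS03,Mik05}. Its proof has two ingredients. Welschinger \cite{Wel05} found a signed count of real rational curves that does not depend on the positions of the points, and Mikhalkin's correspondence theorem turns this count into a combinatorial sum that can be seen to be positive.

The corresponding existence problem for curves of genus $g$ through $3d-1+g$ points is posed, for example, in \cite{Gat06}. The correspondence theorem holds in every genus, but the invariant is missing: Welschinger's count depends on the points when $g>0$ \cite{IKS03}, see also \cite[Section~6]{SS26}. The higher genus invariants of Shustin \cite{Shu15} require a surface with at least $g+1$ real components, and so do not apply to the plane. For pencils one can argue with the Euler characteristic. Apart from this, the only tool we know of in the literature is the remark that a real solution exists if the number $N_{d,g}$ of complex solutions is odd.

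In this paper we construct invariants of the real plane in every genus and prove a correspondence theorem for them. Our starting point is the approach of Gross \cite{Gro16}, in which an enumerative number is the degree of a cycle and a correspondence comes from a comparison of moduli spaces. The real locus of a Severi variety is a cycle modulo $2$ of degree $N_{d,g}$, and we observe that it is a sum of many smaller cycles. A \emph{circuit} of a real plane curve is a connected component of the real locus of its normalization. We call it \emph{odd} if it is non-contractible in $\RP^2$. The curves with exactly $k$ odd circuits turn out to form a cycle by themselves.

For $m\ge1$ and $k\ge0$ let $\Delta_{m,k}$ be the convex hull of $(0,0)$, $(2k+4m,0)$, $(2k,m)$ and $(0,m)$. Let $\tN(m,k,h)$ be Mikhalkin's count of irreducible tropical curves of genus $h$ with this Newton polygon.

\begin{theorem}\label{thm:main}
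Let $d\ge2$ and $0\le g\le\binom{d-1}2$, and fix a general conjugation-invariant configuration of $3d-1+g$ points of $\PP^2$, with any number of real points. Let $w(d,g,k)\in\ZZ/2$ be the parity of the number of real irreducible curves of degree $d$ and genus $g$ through these points that have exactly $k$ odd circuits. Then $w(d,g,k)$ is independent of the configuration. If $d=k+2m$ with $m\ge1$, then
\[
w(d,g,k)\equiv\tN(m,k,g-k)\pmod 2,
\]
and for all other $k$ it is zero. Moreover, for $d=k+2m$ we have $w(d,g,k)=1$
\begin{enumerate}
\item[(a)] if $g=\binom{d-1}2-\binom k2$;
\item[(b)] if $g=k+m-1$ and $\binom{\lfloor (m-1)/2\rfloor+\lfloor k/2\rfloor}{\lfloor k/2\rfloor}$ is odd.
\end{enumerate}
Finally, for $D\ge24$ there are at least $\frac23(D/12)^{\log_26}$ pairs $(d,g)$ with $d\le D$ for which some $w(d,g,k)$ equals $1$.
\end{theorem}

Whenever $w(d,g,k)=1$, every general configuration lies on a real curve of degree $d$ and genus $g$. For each genus $g$ this gives existence in the degrees $g+2$, $2g+1$ and $2g+2$, and for $g\ge1$ also in degree $g+3$. The theorem does not settle the existence problem completely. The exponent $\log_26=2.58\ldots$ is smaller than the exponent $3$ of the number of all pairs $(d,g)$, and we will see that the invariants vanish for $d>2g+2$.

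The correspondence is proved by degenerating the plane along a conic without real points. This is the algebraic form of the neck stretching along $\RP^2$ that Welschinger used for rational curves \cite{Wel07}. Curve counts relative to a conic are also studied in \cite{Vak00,Bru15}, and our dimension count is modeled on \cite{CH98,Vak00}. The new point is that, modulo $2$, each individual term of the degeneration is an invariant of the real plane.

Section~\ref{sec:prelim} collects the known results that we use. In Section~\ref{sec:real} we decompose the real Severi variety and define the invariants. Section~\ref{sec:corr} contains the correspondence theorem, and in Section~\ref{sec:appl} we derive the three non-vanishing statements from it.

\section{Preliminaries}\label{sec:prelim}

Varieties are defined over the complex numbers, and irreducibility and geometric genus refer to the complex curve. Throughout, $d\ge2$ and
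\[
n=3d-1+g,\qquad \delta=\tbinom{d-1}2-g .
\]

\subsection{Real Cycles}

Let $V\subseteq\PP^N$ be a real subvariety of pure dimension $n$. For any semialgebraic triangulation of $V(\RR)$, the sum of the $n$-simplices is a cycle modulo $2$ \cite[Chapter~11]{BCR98}. The \emph{degree} of a semialgebraic $n$-cycle modulo $2$ in $\RP^N$ is its class in $H_n(\RP^N;\ZZ/2)=\ZZ/2$. It is the parity of the number of intersection points with any linear subspace of codimension $n$ that meets the support transversally in smooth points.

\subsection{Severi Varieties}\label{sub:severi}

Let $F$ be the Hirzebruch surface with a section $E$ of self-intersection $-4$. We write $\varphi$ for the class of a fiber and $B=E+4\varphi$. For a curve $\Gamma$ on $F$ we set
\[
\kappa(\Gamma)=-(K_F+E)\cdot\Gamma=(B+2\varphi)\cdot\Gamma .
\]
An integral curve $\Gamma\ne E$ has $\kappa(\Gamma)=1$ if it is a fiber, and $\kappa(\Gamma)\ge6$ otherwise. The next statements go back to Severi and Zariski, see \cite[Propositions~2.1 and~2.2]{CH98}, \cite[Theorem~3.1]{Vak00} and \cite[Section~4.7]{Ser06}.

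\begin{proposition}\label{prop:zariski}
\begin{enumerate}
\item[(a)] The integral plane curves of degree $e$ and genus $h$ form a family of pure dimension $3e-1+h$, whose general members are nodal.
\item[(b)] The integral curves $\Gamma\ne E$ on $F$ of given class and genus $h$ whose normalization has exactly $\ell$ points over $E$ form a family of dimension at most $\kappa(\Gamma)+\ell+h-1$. A general member of a component of this dimension is nodal, and smooth along $E$. If $\ell=\Gamma\cdot E$, all components have this dimension.
\item[(c)] The nodes of a nodal plane curve $C$ can be smoothed independently. That is, their smoothing parameters $\varepsilon_x$ are part of a system of local analytic coordinates on the space of plane curves at $C$.
\end{enumerate}
\end{proposition}

We also recall that point conditions behave like general linear conditions. Let $W$ be an $n$-dimensional subvariety of a linear system of curves, with reduced general member. Then the hyperplanes defined by $n$ general points meet $W$ transversally, and their intersection avoids any given subset of dimension less than $n$. This follows from generic smoothness for the incidence variety. Conjugation-invariant configurations with a given number of real points, when there are any, are Zariski dense for the real structures used below.

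\subsection{Tropical Curves and Floor Diagrams}\label{sub:floor}

The number $\tN(m,k,h)$ counts the irreducible tropical curves of genus $h$ with Newton polygon $\Delta_{m,k}$ through $6m+4k+h-1$ general points of $\RR^2$, with their complex multiplicities. By \cite[Theorem~1]{Mik05} it is the degree of the Severi variety of irreducible curves of genus $h$ in $|mB+2k\varphi|$. We set it to zero for $h<0$. The arithmetic genus of this linear system is
\[
p(m,k)=(m-1)(2m+2k-1),
\]
and for $d=k+2m$ one computes
\begin{equation}\label{eq:genus}
p(m,k)+k=\tbinom{d-1}2-\tbinom k2 .
\end{equation}

A \emph{floor diagram} for these data is a connected oriented graph without oriented cycles that has $m$ vertices, first Betti number $h$, and $2k$ incoming and $2k+4m$ outgoing ends. The edges have positive integer weights, the ends have weight $1$, and at every vertex the outgoing weight exceeds the incoming weight by $4$. A \emph{marking} is a total order on the set of vertices and edges, ends included, that extends the order given by the orientation. By \cite[Theorem~3.6]{BM08}, $\tN(m,k,h)$ is the number of isomorphism classes of marked floor diagrams, each counted with the product of the squares of its weights.

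\subsection{G\"ottsche's Formula}\label{sub:goettsche}

There are series $A_1,\dots,A_4\in1+x\QQ[[x]]$ such that, for a sufficiently ample line bundle $L$ on a smooth projective surface, the degree of the locus of $e$-nodal curves in $|L|$ is the coefficient of $x^e$ in
\begin{equation}\label{eq:goettsche}
A_1^{L^2}A_2^{LK}A_3^{K^2}A_4^{c_2}=1+a_1x+\tfrac12(a_1^2+a_2)x^2+\cdots .
\end{equation}
Here $a_1=3L^2+2LK+c_2$ and $a_2=-42L^2-39LK-6K^2-7c_2$ \cite{Got98,Tze12,KST11}. For $L=mB+2k\varphi$ on $F$ the formula holds whenever $e\le\min(2m,2k)$ \cite[Corollary~4 and Remark~5]{KS13}.

\section{Real Curves and their Severi Varieties}\label{sec:real}

In this section we show that the curves with a given number of odd circuits form a cycle. Let $V^\circ$ be the smooth variety of irreducible plane curves of degree $d$ with exactly $\delta$ nodes and no other singularities, and let $V$ be its closure in $|\mathcal O(d)|$. The number of odd circuits can change along a path in $V(\RR)$. The following lemma will show that such changes come in pairs.

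\begin{lemma}\label{lem:loops}
Let $\gamma:S^1\to\RP^2$ be a contractible immersed loop whose only multiple points are transversal double points. Then the number of double points that cut $\gamma$ into two non-contractible loops is even.
\end{lemma}

\begin{proof}
Lift $\gamma$ to a loop $c:S^1\to S^2$. The double points in question correspond to the orbits of the free involution $(s,t)\mapsto(t,s)$ on the set $\{(s,t)\mid c(s)=-c(t)\}$. The local intersection number of the loops $c$ and $-c$ at $(s,t)$ is the sign of
\[
\det\bigl(c(s),c'(s),-c'(t)\bigr)=\det\bigl(c(t),c'(t),-c'(s)\bigr).
\]
Hence each orbit contributes $\pm2$ to the intersection number of the two loops. This number is zero on the sphere, so the number of orbits is even.
\end{proof}

\begin{lemma}\label{lem:boundary}
Outside a closed subset of dimension at most $n-2$, every member of $V$ is either integral of genus $g$, or has exactly $\delta+1$ nodes, no other singularities, and at most two components.
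\end{lemma}

\begin{proof}
Suppose that the support of a member of $V$ has $r$ components, of degrees $d_i$ and genera $g_i$. Stable reduction gives $\sum g_i\le g$. By Proposition~\ref{prop:zariski}(a) the curves with these data form a family of dimension $\sum(3d_i-1+g_i)$. This is at least $n-1$ only if $\sum d_i=d$ and either $r=1$ and $g_1\ge g-1$, or $r=2$ and $g_1+g_2=g$. General members of these families are nodal, since the components can be moved independently by projective transformations. Unless $r=1$ and $g_1=g$, they have $\delta+1$ nodes.
\end{proof}

\begin{theorem}\label{thm:cycle}
For every $k$, the closure $Y_k$ of the set of curves in $V^\circ(\RR)$ with exactly $k$ odd circuits is an $n$-cycle modulo $2$.
\end{theorem}

\begin{proof}
First let $C\in V(\RR)$ be integral of genus $g$. The only stable map of genus $g$ with image cycle $C$ is the normalization of $C$. It is therefore the limit of the normalizations of the curves in $V^\circ$ that tend to $C$. This map has a smooth domain and no automorphisms, so the real loci of the nearby real stable maps form a trivial family of circles. Hence all curves in $V^\circ(\RR)$ close to $C$ have the same number of odd circuits. In particular, this number is locally constant on $V^\circ(\RR)$.

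Triangulate $V(\RR)$ compatibly with $V^\circ$ and with the loci of Lemma~\ref{lem:boundary}. Then $Y_k$ is a union of $n$-simplices. Let $\sigma$ be an $(n-1)$-simplex and $C$ an interior point of it. We have to show that $\sigma$ lies in an even number of $n$-simplices of $Y_k$. If $C$ is integral of genus $g$, then $Y_k$ contains all or none of the $n$-simplices at $\sigma$, and their number is even because $V(\RR)$ is a cycle.

Otherwise $C$ has $\delta+1$ nodes. Call a node \emph{admissible} if smoothing it gives an irreducible curve. By Proposition~\ref{prop:zariski}(c), the germ of $V$ at $C$ is the union of the smooth branches $\{\varepsilon_y=0\text{ for }y\ne x\}$, one for each admissible node $x$. Such a branch has real points with $\varepsilon_x\ne0$ exactly when $x$ is real. So the $n$-simplices at $\sigma$ come in pairs, given by the two real smoothings of each real admissible node. We compare the two members of a pair.

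If $x$ is an isolated real point, they differ by one contractible circuit. If $x$ is a crossing of two circuits, both smoothings merge these into one circuit, whose class in $H_1(\RP^2;\ZZ/2)$ is the sum of their classes. If $x$ is a self-crossing of a circuit $\gamma$, one smoothing gives a single circuit of the class of $\gamma$, and the other gives the two loops into which $x$ cuts $\gamma$. Thus the two smoothings have the same number of odd circuits, except when $x$ cuts a contractible circuit into two non-contractible loops.

In the exceptional case the numbers are $k_0$ and $k_0+2$, where $k_0$ is the number of odd circuits of $C$. If $C$ is reducible, no self-crossing is admissible and this case does not occur. If $C$ is irreducible, all nodes are admissible, and it occurs an even number of times by Lemma~\ref{lem:loops}. In both cases each value of $k$ is taken an even number of times.
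\end{proof}

\begin{definition}
We denote by $w(d,g,k)\in\ZZ/2$ the degree of $Y_k$.
\end{definition}

Thus $w(d,g,k)$ is the parity of the number of real curves with $k$ odd circuits in $V\cap\Lambda$, for \emph{any} real linear subspace $\Lambda$ of codimension $n$ that meets $V$ transversally in points of $V^\circ$. This includes the subspaces defined by general conjugation-invariant configurations, and proves the invariance asserted in Theorem~\ref{thm:main}. Since non-real solutions come in pairs, we also have
\begin{equation}\label{eq:sum}
\sum_k w(d,g,k)\equiv N_{d,g}\pmod2 .
\end{equation}

\section{Relating Real and Tropical Enumerative Geometry}\label{sec:corr}

We now degenerate the plane in such a way that all circuits become straight lines. The rest of the curve will move to a copy of $F$ without real points, where it can be counted tropically.

\begin{construction}\label{con:degeneration}
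Let $q=x_0^2+x_1^2+x_2^2$ and $Q=\{q=0\}$. The blow-up $\cX$ of $\PP^2\times\Aone$ along $Q\times\{0\}$ is the hypersurface $\{uq=ty\}$ in a $\PP^1$-bundle over $\PP^2\times\Aone$. Here $t$ is the coordinate on $\Aone$, and the fiber coordinates $u$ and $y$ have degrees $0$ and $2$. For $t\ne0$ the fiber $\cX_t$ is $\PP^2$. The fiber $\cX_0$ is the union of the plane $P=\{u=0\}$ and the surface $F=\{q=t=0\}$, where $Q\subset P$ is identified with $E\subset F$. As $F$ maps to $Q$, it has no real points.

In the space of forms of degree $j$ choose a complement $H_j$ to the multiples of $q$, defined over $\RR$, and put $\cH=\bigoplus_i y^iH_{d-2i}$. An element $G\in\PP(\cH)$ defines a curve in every fiber of $\cX\setminus P=\{u=1\}$. For $t\ne0$ this is a real linear isomorphism of $\PP(\cH)$ with $|\mathcal O(d)|$. For $t=0$ we denote the closure of the curve in $F$ by $\Gamma_G$. If $G$ has degree $m$ in $y$, then
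\[
\Gamma_G\in|mB+2a\varphi|\quad\text{with }a=d-2m,\qquad \kappa(\Gamma_G)=2d+2m .
\]
Every member of these linear systems that does not contain $E$ arises from a unique $G$.

Let $\Mbar$ be the space of stable maps of genus $g$ to the fibers of $\cX\to\Aone$, in the class of a curve of degree $d$ in a general fiber. Consider the pairs $(f,G)$ in which $f$ is the normalization of a curve of $V^\circ$ in some $\cX_t$ with $t\neq0$, and $G$ is its equation. Their closure $\cM\subseteq\Mbar\times\PP(\cH)$ is proper over $\Aone$, with fibers of pure dimension $n$. For $(f:C\to\cX_0,G)\in\cM_0$, the curve $\Gamma_G$ is the part of the cycle $f_*[C]$ that is not contained in $P$.
\end{construction}

\begin{definition}
Suppose that $\Gamma_G\in|mB+2a\varphi|$ is reduced, is smooth along $E$, and has nodal components. Choose $a$ lines in $P$ such that every point of $\Gamma_G\cap E$ lies on exactly one of them. Each line must either join two points at which $\Gamma_G$ is transversal to $E$, or be tangent to $Q$ at a point at which $\Gamma_G$ has contact of order $2$ with $E$. Attach the lines to the normalization of $\Gamma_G$ at these points. If the resulting curve is connected of arithmetic genus $g$, we call its map to $\cX_0$ a \emph{split map}. It is \emph{transverse} if no line is tangent to $Q$.
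\end{definition}

Split maps have no automorphisms. We first show that they are the only limits that matter.

\begin{lemma}\label{lem:limits}
There is a closed subset $Z\subset\PP(\cH)$ of dimension less than $n$ such that $f$ is split for all $(f,G)\in\cM_0$ with $G\notin Z$.
\end{lemma}

\begin{proof}
Write $f:C\to\cX_0$ as the special fiber of a family $\mathcal C\to\cX$ over a disc with coordinate $\zeta$, whose other fibers are smooth and lie over $t\neq0$. The pull-backs of $P$ and $F$ are Cartier divisors on the normal surface $\mathcal C$, supported on $C$. So the connected components $D_1,\dots,D_c$ of $f^{-1}(P)$ are unions of components of $C$. None of them is all of $C$. Therefore the part of the pull-back of $P$ supported on $D_j$ has negative self-intersection, and $f$ does not contract $D_j$. The projection $\cX\to\PP^2$ maps $f_*[C]$ to a cycle of degree $d$, to which $\Gamma_G$ contributes $2m$. Hence the degrees of the $D_j$ in $P$ add up to $a$, and $c\le a$.

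Let $C_1,\dots,C_r$ be the components of $C$ that map onto components of $\Gamma_G$. Suppose that the normalization of $C_i$ has genus $g_i$ and has $\ell_i$ points over $E$. Each of these points is a node joining $C_i$ to some $D_j$. Consequently
\begin{equation}\label{eq:genusbound}
g-1\ \ge\ \sum_i(g_i-1)+\sum_i\ell_i-c .
\end{equation}
Indeed, each $D_j$ contributes at least $-1$ to $-\chi(\mathcal O_C)$, while further nodes and contracted pieces contribute non-negatively. By stability, equality holds only if the $C_i$ are smooth and disjoint, the $D_j$ have arithmetic genus $0$, and there are no other components. From \eqref{eq:genusbound} we get
\begin{equation}\label{eq:dimbound}
\sum_i\bigl(\kappa(f_*[C_i])+\ell_i+g_i-1\bigr)\ \le\ 2d+2m+g-1+c\ \le\ n .
\end{equation}
Every summand on the left is positive. It is at least the bound of Proposition~\ref{prop:zariski}(b) for the image of $C_i$, and is larger unless $C_i$ maps birationally. There are finitely many possibilities for the discrete data. So, outside a subset of $\PP(\cH)$ of dimension less than $n$, equality holds throughout, $\Gamma_G$ is reduced, and its components are independent general members of families of maximal dimension. They are thus nodal and smooth along $E$. They meet $E$ in distinct points, because the connected automorphism group of $F$ is transitive on $E$.

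Since $c=a$, each $D_j$ is a line together with contracted rational trees. Such a tree meets the line once and the $C_i$ at most once, which stability excludes. Each point of the line on $Q$ lies on the pull-back of $F$, so it is a node joining the line to some $C_i$. Near this node $\mathcal C$ has an equation $\alpha\beta=\zeta^b$. The local equations of $P$ and $F$ vanish on one branch each, so up to units they pull back to $\alpha^i$ and $\beta^j$, where $i$ and $j$ are the two contact orders. Their product is $t$. Hence $i=j$ and
\begin{equation}\label{eq:order}
\operatorname{ord}_\zeta t=bi .
\end{equation}
This shows that $f$ is split.
\end{proof}

\begin{lemma}\label{lem:smoothing}
At a transverse split map $f$, the space $\Mbar$ is smooth over $\Aone$ of relative dimension $n$, and $\cM\to\Mbar$ is an isomorphism over a neighborhood of $f$.
\end{lemma}

\begin{proof}
Locally on $C$, the map $f$ is the embedding of a Cartier divisor in $\cX_0$. Its deformations over $\Aone$ therefore have tangent space $H^0(N)$ and obstructions in $H^1(N)$, where $N=\omega_C\otimes f^*\omega_{\cX_0}^{-1}$ is the normal bundle. The degree of $f^*\omega_{\cX_0}$ is $-1$ on each line and $-\kappa(\Gamma)<0$ on each component $\Gamma$ of $\Gamma_G$. Its total degree is $-3d$. By duality $H^1(N)=0$ and $h^0(N)=n$, which proves the first statement.

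Near a node, $\cX$ has coordinates $\alpha,\beta,z$ with $t=\alpha\beta$, and a deformation of $f$ is a graph $z=z(\alpha,\beta)$. So the nearby maps with $t\ne0$ have smooth connected domains. They are birational onto their images because $f_*[C]$ is reduced. As they form an $n$-dimensional family for each $t$, their general member has a nodal image. Hence $\cM\to\Mbar$ is onto near $f$. It is proper, and injective because $f$ determines $G$. Since the target is smooth, it is an isomorphism there.
\end{proof}

\begin{proposition}\label{prop:realcount}
Let $\Lambda\subset\PP(\cH)$ be a general real linear subspace of codimension $n$. Then $w(d,g,k)$ is the parity of the number of real transverse split maps with $G\in\Lambda$ that contain exactly $k$ real lines.
\end{proposition}

\begin{proof}
By Bertini's theorem we may assume that $\Lambda$ avoids $Z$, and that its preimage $\cM_\Lambda$ meets $\cM_0$ in finitely many points, transversally at those where $\cM_0$ is smooth. We may also assume that, for all small $t\ne0$, it meets the Severi variety of $\cX_t$ transversally in points of $V^\circ$. We compute $w(d,g,k)$ from the fiber of $\cM_\Lambda$ over a small $t>0$. Each point of this fiber is close to a unique split map $f$, and it can be real only if $f$ is real.

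Let $f$ be real. Its nodes lie over $E$ and are not real. So the real loci of the nearby real maps form a trivial family, which maps to $\RP^2$ by the projection $\cX\to\PP^2$. The real locus of the domain of $f$ consists of one circle for each real line. Hence the number of odd circuits of every real solution near $f$ is the number of real lines of $f$.

If $f$ is transverse, Lemma~\ref{lem:smoothing} shows that there is exactly one solution near $f$, and it is real. If $f$ is not transverse, then \eqref{eq:order} with $i=2$ shows that $t$ has even order on every branch of the curve $\cM_\Lambda$ at $f$. The number of solutions near $f$ is then even, and so is the number of real ones.
\end{proof}

\begin{theorem}\label{thm:corr}
If $d=k+2m$ with $m\ge1$, then $w(d,g,k)\equiv\tN(m,k,g-k)\pmod2$. For all other $k$ we have $w(d,g,k)=0$.
\end{theorem}

\begin{proof}
Let $\cW\subset\PP(\cH)$ be the locus where $\Gamma_G$ is reduced and transversal to $E$, and has nodal components $\Gamma_i$ whose genera satisfy
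\[
\sum_i\bigl(\kappa(\Gamma_i)+\Gamma_i\cdot E+g(\Gamma_i)-1\bigr)=n .
\]
It has pure dimension $n$. The equation says that attaching $a$ lines gives arithmetic genus $g$. So a transverse split map is the same as a point $G\in\cW$ together with a perfect matching of the $2a$ points of $\Gamma_G\cap E$ for which the resulting curve $C$ is connected.

Fix a real $G\in\cW$. The $2a$ points form $a$ conjugate pairs. A real matching with $k$ real lines is obtained in two steps. First we select the $k$ pairs that span the real lines, and group the remaining pairs into $r=(a-k)/2$ couples. Then, for every couple $\{z,\bar z\},\{z',\bar z'\}$, we decide whether $z$ is joined to $z'$ or to $\bar z'$. The first step defines a graph with $r$ edges, whose $v$ vertices are the conjugation orbits of components of $\Gamma_G$. The curve $C$ can be connected only if this graph is, so let us assume this. Then $C$ is either connected, or has two connected components that are exchanged by conjugation.

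If $\Gamma_G$ has a real component or $k>0$, all $2^r$ choices in the second step give connected curves. Otherwise the choices correspond to the labelings of the edges by $\ZZ/2$, and $C$ is disconnected exactly for the $2^{v-1}$ coboundaries. The number of connected curves is thus $2^r$ or $2^r-2^{v-1}$, where $r\ge v-1$. It is even, except possibly in two cases:
\begin{enumerate}
\item[(i)] $\Gamma_G$ is irreducible and $a=k$;
\item[(ii)] $\Gamma_G=\Gamma\cup\overline\Gamma$ for an irreducible non-real curve $\Gamma$.
\end{enumerate}

In case (ii), the curve $\Gamma$ moves in a Severi variety $V'$ of dimension $n/2$, so $n$ is even. The number of matchings to be counted depends only on $a$ and $k$. Let $\Lambda_0$ be the subspace defined by $n/2$ general pairs of conjugate points of $F\setminus E$. It meets the closure of $\cW$ transversally in general points. A member of $V'$ contains at most $n/2$ of the $n$ points. Hence $\Gamma\cup\overline\Gamma$ contains all of them if and only if $\Gamma$ contains one point of each pair. The number of such unions is $2^{n/2-1}\deg V'$, which is even because $n\ge5$. We take $\Lambda$ general and close to $\Lambda_0$. This does not change the number, so case (ii) contributes zero.

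In case (i) there is exactly one matching, and $\Gamma_G$ has genus $g-k$ and lies in $|mB+2k\varphi|$. Its irreducibility forces $m\ge1$. The number of real curves of this kind in $\Lambda$ has the same parity as the number of complex ones, which is $\tN(m,k,g-k)$.
\end{proof}

\section{Applications}\label{sec:appl}

In this section we look for odd tropical counts. We begin with the largest genus allowed by the polygon $\Delta_{m,k}$. Next we determine the smallest genus in which an odd count is possible, and compute the parity there. Finally, we use G\"ottsche's formula to produce many further cases.

\subsection{Triangular Numbers of Nodes}

The Severi variety of curves of genus $p(m,k)$ in $|mB+2k\varphi|$ is the whole linear system, so $\tN(m,k,p(m,k))=1$. Together with \eqref{eq:genus} this gives part (a) of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:triangular}
Let $0\le k\le d-2$ and $k\equiv d\pmod 2$. Every general conjugation-invariant configuration of $d(d+3)/2-\binom k2$ points lies on an odd number of real irreducible curves of degree $d$ with $\binom k2$ nodes and $k$ odd circuits. In particular, every general conjugation-invariant configuration of $4d-3$ points lies on a real irreducible curve of degree $d$ and genus $d-2$.
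\end{corollary}

Any two odd circuits meet. So all nodes of these curves are real, and their real loci consist of $k$ pseudo-lines that cross pairwise once, together with disjoint ovals.

\subsection{Curves of Small Genus}

We number the vertices of a marked floor diagram by $1,\dots,m$ in the order of the marking, and regard the ends as starting at $0$ or ending at $m+1$. The \emph{type} of an edge is the triple $\epsilon=(i,j,w)$ of its source, its target and its weight. We denote by $a_\epsilon$ the number of edges of type $\epsilon$.

\begin{lemma}\label{lem:doubling}
Modulo $2$, only the diagrams in which all weights are odd and all $a_\epsilon$ are even contribute to $\tN(m,k,h)$. In particular, $\tN(m,k,h)$ is even unless $h\ge m-1$ and $h\equiv m-1\pmod 2$.
\end{lemma}

\begin{proof}
An even weight gives an even multiplicity, so fix numbers $a_\epsilon$ for which all weights are odd. A marking consists of a word for each gap $r=0,\dots,m$ between consecutive vertices, in the letters $\epsilon=(i,j,w)$ with $i\le r<j$. If $\lambda_r$ is the sum of variables $x_\epsilon$ over these letters, the number of marked diagrams is the coefficient of $\prod x_\epsilon^{a_\epsilon}$ in $\prod_r(1-\lambda_r)^{-1}$.

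This coefficient is an intersection number on $\prod_\epsilon\operatorname{Sym}^{a_\epsilon}Q$, which is a real form of $\prod_\epsilon\PP^{a_\epsilon}$. The edges that cross the gap $r$ have total weight $2k+4r$, so their number is even, say $2b$. The space $\operatorname{Sym}^{2b}Q=\PP(H_b)$ is a projective space over $\RR$, and $\lambda_r$ is the pull-back of its hyperplane class under the addition of divisors. Thus the coefficient is the degree of a zero-cycle defined over $\RR$. If some $a_\epsilon$ is odd, the variety has no real points and this degree is even.

If all $a_\epsilon$ are even, the number $h+m-1$ of bounded edges is even, and by connectedness it is at least $2(m-1)$.
\end{proof}

\begin{example}
There are $N_{6,4}=12587820$ sextics of genus $4$ through $21$ general points \cite{FM10}, so the complex count does not force a real one. We have $w(6,4,4)=1$ by Corollary~\ref{cor:triangular}, and $w(6,4,2)\equiv\tN(2,2,2)\equiv0$ by Lemma~\ref{lem:doubling}. Equation \eqref{eq:sum} now gives $w(6,4,0)=1$. So there always is a real solution with four odd circuits, and another one with none.
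\end{example}

For $h=m-1$ the contributing diagrams are trees with all edges doubled. We will show that their generating function satisfies a linear differential system modulo $2$.

\begin{theorem}\label{thm:edge}
For all $m\ge1$ and $k\ge0$ we have
\[
\tN(m,k,m-1)\equiv\binom{\lfloor (m-1)/2\rfloor+\lfloor k/2\rfloor}{\lfloor k/2\rfloor}\pmod2 .
\]
\end{theorem}

\begin{proof}
\emph{The generating function.} Write $t^{[a]}=t^a/a!$. Let $\int$ denote integration over $0<t_1<\dots<t_m<T$, and put $t_0=0$ and $t_{m+1}=T$. The products $\prod_r(t_{r+1}-t_r)^{[c_r]}$ span a ring over $\ZZ$, and $\int$ maps such a product to $T^{[m+\sum c_r]}$. The $T^{[a]}$ span a ring over $\ZZ$ as well. All congruences below are taken modulo $2$ in these rings. Expanding in the differences $t_{r+1}-t_r$ shows that $\int\prod_\epsilon(t_j-t_i)^{[a_\epsilon]}$ equals $T^{[m+\sum a_\epsilon]}$ times the number of marked diagrams with the given $a_\epsilon$.

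For a tree $\tau$ on $\{1,\dots,m\}$ set
\begin{gather*}
W_\tau=\prod_{i=1}^m\psi_i\prod_{\substack{ij\in\tau\\ i<j}}\Bigl((t_j-t_i)^{[2]}\sum_{w=1,3,5,\dots}(z_j/z_i)^w\Bigr),\\
\psi_i=z_i^2\exp\bigl(sz_it_i^{[2]}+z_i^{-1}(T-t_i)^{[2]}\bigr).
\end{gather*}
The two terms in the exponent stand for a pair of incoming ends and a pair of outgoing ends. Taking the constant term $\CT$ in the $z_i$ imposes the weight condition at each vertex of the doubled tree. Since $(t^{[2]})^a/a!$ is an odd multiple of $t^{[2a]}$, Lemma~\ref{lem:doubling} gives
\[
\Phi:=\sum_{m\ge1}v^m\sum_\tau\int\CT(W_\tau)\equiv\sum_{m,k}\tN(m,k,m-1)\,v^ms^k\,T^{[7m+4k-2]} .
\]
For a function $\rho(z,t)$ we define $\br\rho$ in the same way as $\Phi$, with the additional factor $\sum_r\rho(z_r,t_r)$ inside the constant term. The series $\br{\rho,\rho'}$ has two such factors. Put
\[
X_1=T+\br{zt},\qquad X_2=T^{[2]}+\br{zt^{[2]}},\qquad X_3=\br{z^{-1}},\qquad \eta_c=z^{-1}(T-t)^{[c]} .
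\]

\emph{The first vertex.} Translating the interval $[0,T]$ does not change $\Phi$, so we may compute $\partial_T\Phi$ by moving its lower endpoint. The integrand contributes $s\br{zt}$. In the boundary term $t_1=0$, the first vertex has no incoming edges. As all weights are odd, it emits exactly two doubled edges of weight $1$. Each is a pair of ends or leads to a tree, and is therefore enumerated by $X_2$. This gives the exact identity
\begin{equation}\label{eq:first}
\partial_T\Phi=s(X_1-T)+vS,\qquad S=\tfrac12X_2^2 .
\end{equation}
In particular $S$ is integral, and $\partial_TS=X_2\,\partial_TX_2$.

\emph{The last vertex.} Let $\rho$ be one of $zt$, $zt^{[2]}$ and $z^{-1}$. In each term of $\Phi$ or $\br\rho$, the vertex $m$ has at least two pairs of outgoing ends, so the integrand is divisible by $(T-t_m)^4$. We can therefore differentiate four times with respect to $T$ under the integral sign. The only exception is $\rho=z^{-1}$ with $m=1$, where there is at least one pair and we can differentiate twice. Modulo $2$, the operators $\partial_T^2$ and $\partial_T^4$ are derivations, and they multiply $\psi_i$ by $z_i^{-1}$ and $z_i^{-2}$ respectively. In particular,
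\[
\partial_T\Phi=\br{\eta_1},\qquad\partial_T\br\rho=\br{\rho,\eta_1},\qquad\partial_T^2\Phi\equiv X_3 .
\]
To compute $\partial_T^4\br\rho$, let $r$ be the vertex that carries $\rho$, and let $m_{ij}$ be the number of vertices that the edge $ij$ separates from $r$. Then
\begin{gather*}
\sum_iz_i^{-2}\equiv mz_r^{-2}+\sum_{ij\in\tau}m_{ij}\,(z_j^{-2}-z_i^{-2}),\\
(z_j^{-2}-z_i^{-2})\,(t_j-t_i)^{[2]}\sum_{w=1,3,5,\dots}(z_j/z_i)^w=\frac{(t_j-t_i)^{[2]}}{z_iz_j}\equiv\sum_{c=0}^2\eta_c(z_i,t_i)\,\eta_{2-c}(z_j,t_j).
\end{gather*}
The last expression is symmetric in $i$ and $j$. So the sum over the trees with a distinguished edge factors into sums over the two trees obtained by deleting it. Apart from the exceptional term noted above, we obtain
\begin{equation}\label{eq:last}
\partial_T^4\br\rho\equiv\br{z^{-2}\rho}^{\odd}+\sum_{c=0}^2\br{\rho,\eta_c}\br{\eta_{2-c}}^{\odd},
\end{equation}
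where the superscript selects the odd powers of $v$.

\emph{Even parts.} From now on we work modulo $2$. The square of a series is then the square of its value at $T=0$, and the product of two series that are odd in $T$ vanishes. Write $X=X^++TX^-$ with $X^\pm$ even in $T$, and let $\partial=\partial_T^2$. Then $\partial_TX=X^-+T\partial X^+$. Set
\[
\beta=\Phi^-,\qquad U=s+\partial\Phi^+,\qquad\text{so that}\quad\beta^2=0,\quad U^2=s^2 .
\]
If $\rho'$ is homogeneous of degree $c$ in $t$ and $T$, the coefficient of $v^m$ in $\br{\rho'}$ has parity $m+c$ in $T$. Thus $\br{\eta_1}^{\odd}=\beta$, while $\br{\eta_0}^{\odd}$ and $\br{\eta_2}^{\odd}$ are odd in $T$. The even part of the sum in \eqref{eq:last} is therefore $\br\rho^-\beta$. The term $\br{z^{-2}\rho}^{\odd}$ is odd in $T$ for $\rho=zt^{[2]}$ and $\rho=z^{-1}$. For $\rho=zt$ it equals $\beta$, because $z^{-2}\rho=T\eta_0-\eta_1$. The exceptional term is odd in $T$ and plays no role. We conclude that
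\begin{equation}\label{eq:linear}
\partial^2X_i^+=X_i^-\beta\qquad(i=1,2,3).
\end{equation}
For $i=3$ this says $\partial^2U=\beta\,\partial\beta$.

At $T=0$ we have $X_2^-=0$ and $\partial X_2^+=1$. So $\partial_TS=X_2\,\partial_TX_2$ gives $S^-=X_2^+X_2^-$ and $\partial S^+=X_2^+\,\partial X_2^+$, and then $\partial^2S^+=1+S^-\beta$ by \eqref{eq:linear}. The even and odd parts of \eqref{eq:first} are $\beta=sX_1^++vS^+$ and $U=sX_1^-+vS^-$. Applying $\partial^2$ to the first of these, we arrive at the closed system
\[
\partial^2\beta=v+U\beta,\qquad\partial^2U=\beta\,\partial\beta .
\]
One more application of the derivation $\partial^2$ makes it linear:
\begin{align*}
\partial^4\beta&=\beta^2\,\partial\beta+U(v+U\beta)=vU+s^2\beta,\\
\partial^4U&=(v+U\beta)\,\partial\beta+\beta\,(\beta\,\partial U+U\,\partial\beta)=v\,\partial\beta .
\end{align*}

Let $c(m,k)$ be the parity of $\tN(m,k,m-1)$, with $c(m,k)=0$ for $k<0$. The series $\beta$ collects the odd $m$ and $U-s$ the even $m$. Comparing coefficients gives $c(m,k)=c(m-1,k)$ for even $m$, and $c(m,k)=c(m-1,k)+c(m,k-2)$ for odd $m\ge3$. As $c(1,k)=1$, the theorem follows from Pascal's rule.
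\end{proof}

This proves part (b) of Theorem~\ref{thm:main}. It also has a consequence for the complex counts, the case $g=0$ of which is well known.

\begin{corollary}
If $d>2g+2$, all $w(d,g,k)$ vanish and $N_{d,g}$ is even. If $d=2g+1$ or $d=2g+2$, then $N_{d,g}$ is odd.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:doubling}, $w(d,g,k)\ne0$ requires $g-k\ge m-1$, that is $d+k\le2g+2$. For $d=2g+1$ or $d=2g+2$ this leaves only $k=1$ or $k=0$, with equality. Now apply Theorem~\ref{thm:edge} and \eqref{eq:sum}.
\end{proof}

\subsection{Many Degrees and Genera}

We denote by $\wt(j)$ the number of ones in the binary expansion of $j$. The next lemma is a standard estimate from the theory of Reed--Muller codes.

\begin{lemma}\label{lem:binary}
Let $j<2^r$ and $c_0,\dots,c_j\in\ZZ$, with $c_j$ odd. Then $\sum_{i\le j}c_i\binom\mu i$ is odd for at least $2^{r-\wt(j)}$ of the integers $0\le\mu<2^r$.
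\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. By Lucas' theorem the sum is congruent to $f_0+\mu_{r-1}f_1$, where $\mu_{r-1}$ is the top digit of $\mu$, and $f_0$ and $f_1$ are sums of the same kind in the remaining digits. If $j<2^{r-1}$, then $f_1=0$ and every odd value of $f_0$ counts twice. Otherwise the top index of $f_1$ is $j-2^{r-1}$, and every odd value of $f_1$ gives one odd value of the sum.
\end{proof}

\begin{theorem}\label{thm:many}
For $r\ge2$ there are at least $\frac23\,6^r$ pairs $(d,g)$ with $d<6\cdot2^r$ for which some $w(d,g,k)$ equals $1$.
\end{theorem}

\begin{proof}
Let $M=2^r$ and fix an integer $b$ with $3M\le b<4M$. For $M\le m<2M$ put $k=b-m$ and $L_m=mB+2k\varphi$. Then $k>M$, and
\[
L_m^2=4mb,\qquad L_m\cdot K_F=-2m-4b,\qquad K_F^2=8,\qquad c_2(F)=4 .
\]
A reducible nodal curve in $|L_m|$ has at least $M$ nodes. Indeed, a fiber component carries $m$ nodes, and the component $E$ carries $2k+4$. If there are no such components, the curve is a union of two curves of positive degrees $m_1$ and $m_2$ on the fibers, and these meet in at least $4m_1m_2\ge m$ points. By Subsection~\ref{sub:goettsche}, the polynomial
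\[
Z_m=\sum_{e<M}\tN\bigl(m,k,p(m,k)-e\bigr)\,x^e
\]
therefore agrees with the series \eqref{eq:goettsche} modulo $x^M$.

The exponents in \eqref{eq:goettsche} are affine functions of $m$. Hence $Z_{M+\mu}=Z_MR^\mu$ in $\QQ[x]/(x^M)$, where $R=Z_{M+1}/Z_M$. The coefficients of $R$ are integers, because $Z_M$ has constant term $1$. With the above Chern numbers we find $a_1\equiv0\pmod4$ and $a_2/2\equiv m\pmod2$. So $Z_m\equiv1+mx^2$ and $R\equiv1+x^2$ modulo $(2,x^3)$.

Let $0\le j<M/2$. We expand $R^\mu=\sum_i\binom\mu i(R-1)^i$. Modulo $2$, the coefficient of $x^{2j}$ in $Z_{M+\mu}$ is then a sum as in Lemma~\ref{lem:binary} with top index $j$. It is thus odd for at least $2^{-\wt(j)}M$ values of $m$. Summing over $j$ and over the $M$ values of $b$, we obtain at least
\[
M^2\sum_{j<M/2}2^{-\wt(j)}=4^r\,(3/2)^{r-1}=\tfrac23\,6^r
\]
triples $(m,k,e)$ with $e<M$ for which $\tN(m,k,p(m,k)-e)$ is odd.

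By Theorem~\ref{thm:corr} and \eqref{eq:genus}, each triple gives $w(d,g,k)=1$, with $d=k+2m<6M$ and $\delta=\binom k2+e$. Since $e<k$, the number $\delta$ determines $k$ and $e$, and then $d$ determines $m$. So different triples give different pairs $(d,g)$.
\end{proof}

For $D\ge24$ we choose $r$ with $6\cdot2^r\le D<12\cdot2^r$ and obtain the last assertion of Theorem~\ref{thm:main}.

\section*{Index of Notation}
{\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lp{.56\textwidth}l@{}}
$n$, $\delta$ & number of point conditions, number of nodes & Section~\ref{sec:prelim}\\
$F$, $E$, $B$, $\varphi$ & Hirzebruch surface, its two sections, its fiber & Subsection~\ref{sub:severi}\\
$\kappa(\Gamma)$ & the degree $-(K_F+E)\cdot\Gamma$ & Subsection~\ref{sub:severi}\\
$\tN(m,k,h)$ & tropical count in genus $h$ for the polygon $\Delta_{m,k}$ & Subsection~\ref{sub:floor}\\
$p(m,k)$ & arithmetic genus of $mB+2k\varphi$ & Subsection~\ref{sub:floor}\\
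$V^\circ$, $V$ & Severi variety of plane curves and its closure & Section~\ref{sec:real}\\
$Y_k$, $w(d,g,k)$ & cycle of curves with $k$ odd circuits and its degree & Section~\ref{sec:real}\\
$\cX$, $P$, $Q$ & degeneration, its plane component, the conic & Construction~\ref{con:degeneration}\\
$\cH$, $\Gamma_G$, $\cM$ & equations, limit curves, family of stable maps & Construction~\ref{con:degeneration}
\end{tabular}}

\end{document}
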